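\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\def\DJ{{\hbox{D\kern-.8em\raise.15ex\hbox{--}\kern.35em}}}
\def\al{{\alpha}}
\def\one{{\mathbf 1}}

\begin{document}

\title[Rectangular matrices attaining Ehlich's bound]
{Rectangular matrices attaining Ehlich's bound exist in almost all sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For all large $n\equiv3\pmod 4$ and all $k$ between $n/2+O(1)$ and
$n-O(n^{13/14})$, we construct a $k\times n$ matrix with entries $\pm1$
whose Gram determinant equals Ehlich's upper bound.
\end{abstract}

\maketitle
2020 Mathematics Subject Classification 05B20, 62K05
\vskip5mm

Recall that a weighing design for $k$ objects in $n\ge k$ weighings is a
$k\times n$ matrix $X$ with entries $\pm1$. It is D-optimal if
$\det(XX^T)$ takes the largest possible value, which we denote by
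$D(k,n)$. It is a partial Hadamard matrix if $XX^T=nI$. We write $I$, $J$
and $\one$ for the identity matrix, the all-one matrix and the all-one
column, with a subscript for the size when needed. The square case is
Hadamard's maximal determinant problem, and \cite{BE,EK} are recent
surveys.

The problem of finding $D(k,n)$ depends on $n$ modulo 4. If
$n\not\equiv3\pmod4$, a D-optimal design is obtained by adding at most two
columns to a partial Hadamard matrix \cite{Pa}. If $n\equiv3\pmod4$ and
$k\le(n+5)/2$, Galil and Kiefer \cite{GK1} showed that it suffices to
delete a column from one. Let $R(N)$ be the largest number of rows of a
partial Hadamard matrix with $N$ columns. By the recent
\cite[Theorem 1]{AF}, there is an absolute constant $C_0$ such that
\begin{equation}\label{R}
R(N)\ge N-C_0N^{3/4}\quad\text{for every positive multiple $N$ of 4.}
\end{equation}
So these cases are settled for $k\le n-O(n^{3/4})$.

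The remaining case, $n\equiv3\pmod4$ and $k>(n+5)/2$, is not known to
follow even from the Hadamard conjecture. Put $N=n-3$. For a partition
$k=r_1+\cdots+r_s$, the matrix
$NI+4(J_{r_1}\oplus\cdots\oplus J_{r_s})-J$ has determinant
\begin{equation}\label{Delta}
\Delta(r_1,\ldots,r_s)=N^k\prod_{i=1}^s\Bigl(1+\frac{4r_i}N\Bigr)\cdot
\Bigl(1-\sum_{i=1}^s\frac{r_i}{N+4r_i}\Bigr).
\end{equation}
Ehlich \cite{Eh} proved in 1964 that $D(k,n)\le\max\Delta$, the maximum
being over all partitions of $k$ (see also \cite{GK1}). Galil and Kiefer
\cite{GK2} took up the problem of attaining this bound and solved it for
infinitely many special pairs $(k,n)$. To our knowledge, there was no ratio
$k/n$ above $1/2$ for which it had been solved for all large $n$. We shall
solve it for every ratio strictly between $1/2$ and $1$.

\begin{theorem}
There is an absolute constant $C$ such that $D(k,n)=\max\Delta$ whenever
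$n\equiv3\pmod4$ and
\[ n/2+C\le k\le n-Cn^{13/14}. \]
\end{theorem}

Thus, for every $n$, the exact value of $D(k,n)$ is now known for all but
$O(n^{13/14})$ of the integers $k\le n$.

Our construction resembles the method by which \DJ okovi\'c \cite{DZ} obtained Hadamard
matrices of order 764: form supplementary difference sets from the orbits
of a group of multipliers, and plug their matrices into an array. Our sets
are repeated many times, so the Goethals--Seidel array is replaced by an
orthogonal design. This replacement, and the use of $J$ and $J-2I$ beside a
quadratic residue matrix, are due to Seberry \cite{Se}. The idea of
correcting a square matrix that is not Hadamard by appending blocks of
columns is used in \cite{AF}. Besides \eqref{R} and Ehlich's bound, we
need the following two results.

\begin{itemize}
\item[(A)] \cite{Se} If $m\ge2$ and $u_1,u_2,u_3$ are non-negative integers
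with sum $2^m$, there are $\{0,\pm1\}$-matrices $W_1,W_2,W_3$ of order
$2^m$, exactly one of them non-zero in each position, with
$W_iW_i^T=u_iI$ and $W_iW_j^T+W_jW_i^T=0$ for $i\ne j$.
\item[(B)] \cite{BHP} For all large $x$, the interval $[x,x+x^{3/5}]$
contains a prime congruent to 3 modulo 4.
\end{itemize}

\medskip
Let $q\equiv3\pmod4$ be a prime and put $t=4q$. Let $H$ be the group of
non-zero squares modulo $q$, with cosets $\al_0=H$ and $\al_1=-H$. Define
two matrices indexed by $\mathbb Z_q$. The $(x,y)$ entry of $Q_q$ is $0$,
$1$ or $-1$ according as $y-x$ is zero, in $\al_0$ or in $\al_1$. The
$(x,y)$ entry of $K_q$ is $-1$ if $x+y\in\al_1$ and $1$ otherwise. The two
cosets are Paley difference sets, so
\[
\begin{array}{lll}
Q_q^T=-Q_q,\quad & Q_qQ_q^T=qI-J,\quad & Q_qJ=0,\\[1mm]
K_q^T=K_q, & K_q^2=(q+1)I-J,\quad & K_qJ=J.
\end{array}
\]
Let $V$ be the Klein four-group. We use three subsets of
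$V\times\mathbb Z_q$, each a union of $H$-orbits:
\[
S_1=\bigl(\{0\}\times(\al_0\cup\{0\})\bigr)\cup
\bigl((V\setminus\{0\})\times\al_1\bigr),\quad S_2=\{0\},\quad
S_3=\emptyset.
\]
Developing the first by sums and the others by differences, we get the
$\{\pm1\}$-matrices
\[ A_1=(J_4-2I_4)\otimes K_q,\qquad A_2=J_t-2I_t,\qquad A_3=J_t. \]
They are symmetric, and they commute because $A_1J=JA_1=2J$. Their squares
are
\[ 4(q+1)I-4I_4\otimes J_q,\qquad 4I+(t-4)J,\qquad tJ. \]

Let $\chi_0=\one_4,\chi_1,\chi_2,\chi_3$ be the characters of $V$, written
as columns, and put $x_i=\chi_i\otimes\one_q$. Then
$\sum_{i=0}^3x_ix_i^T=4I_4\otimes J_q$. If the non-negative integers
$a,b,c,d,N$ satisfy
\begin{equation}\label{Nd}
N=4(q+1)c+4b,\qquad d=(t-4)b+ta,
\end{equation}
it follows that
\begin{equation}\label{sds}
cA_1^2+bA_2^2+aA_3^2=NI-(c-d)x_0x_0^T-c\sum_{i=1}^3x_ix_i^T.
\end{equation}
In other words, $c$ copies of $S_1$, $b$ copies of $S_2$ and $a$ copies of
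$S_3$ are divisible supplementary difference sets, relative to the subgroup
$\mathbb Z_q$.

To build the array, take a second prime $p\equiv3\pmod4$ and put $f=p+1$.
Let $P_0$ be the permutation matrix of $x\mapsto-x$ on $\mathbb Z_p$, and
set
\[
S=\begin{pmatrix}0&\one^T\\-\one&Q_p\end{pmatrix},\qquad
P=\begin{pmatrix}-1&0\\0&P_0\end{pmatrix},\qquad U=(I+S)P.
\]
We have $S^T=-S$, $S^2=-pI$ and $SP=-PS$. Hence $SP$ is symmetric, $U$ is a
symmetric Hadamard matrix of order $f$, and $SU=SP-pP$ is symmetric. (This
is the standard amicable pair $I+S$, $U$.) The $\{\pm1\}$-matrices
\[
B_1=I_f\otimes A_2+S\otimes A_3,\qquad B_2=U\otimes A_3,\qquad
B_3=U\otimes A_1
\]
therefore have all products $B_iB_j^T$ symmetric, and their Gram matrices
$B_iB_i^T$ are
\[
I_f\otimes(A_2^2+pA_3^2),\qquad fI_f\otimes A_3^2,\qquad fI_f\otimes A_1^2.
\]
Suppose that
\begin{equation}\label{cond}
h=2^mf,\quad m\ge2,\qquad f\mid c,\qquad h\ge c+fb,\qquad a=h-b-c.
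\end{equation}
Apply (A) with $u_1=b$, $u_2=2^m-b-c/f$ and $u_3=c/f$, and note that
$pu_1+fu_2=a$. Then $M=\sum_iW_i\otimes B_i$ is a $\{\pm1\}$-matrix of
order $ht$. The cross terms in $MM^T$ cancel in pairs, and we obtain
\begin{equation}\label{M}
MM^T=I_h\otimes(cA_1^2+bA_2^2+aA_3^2).
\end{equation}

\medskip
By an $E(s,r;N)$ we mean a $\{\pm1\}$-matrix $X$ of size $sr\times(N+3)$
with
\[ XX^T=NI+4I_s\otimes J_r-J. \]
The matrix $M$ lets us pass from one such matrix to all large values of
$N$, with almost no loss in the ratio $r/N$.

\begin{lemma}
There are absolute constants $C_1$ and $y_0$ with the following property.
Let $j$ and $N$ be positive multiples of $4$, and suppose that an
$E(s,r_0;j)$ exists and $sr_0\le R(j)$. Let $q\equiv3\pmod4$ be a prime,
let $y\ge y_0$, and put
\[
\delta=\frac1q+\frac q{y^{2/5}}+\frac{q^3y^2j}N+
\Bigl(\frac{qj}N\Bigr)^{1/4}.
\]
If $C_1\delta<1$, then an $E(s,r';N)$ exists for some
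$r'\ge(1-C_1\delta)\,r_0N/j$.
\end{lemma}

\begin{proof}
All implied constants are absolute. By taking $C_1$ large we may assume
that $\delta$ is as small as we need. Put
\[ z=\frac N{4(q+1)},\qquad z'=z+64(q+1)jy^2. \]
Choose the integer $m$ so that $x=z'/2^m$ lies in $[y,2y)$; then $m\ge2$.
Choose $p\in[x,x+x^{3/5}]$ by (B), and put $f=p+1$ and $h=2^mf$. If $y_0$
is large, then
\[ f\le4y,\qquad z'\le h\le z'(1+2y^{-2/5}). \]
Let $c$ be the largest multiple of $4jf$ not exceeding $z$, and put
$b=N/4-(q+1)c$ and $a=h-b-c$. Then $0\le b<4(q+1)jf$, so that
$c+fb\le z'\le h$. Thus \eqref{cond} and the first equation of \eqref{Nd}
hold. Define $d$ by the second equation.

Each of $z-c$, $z'-z$ and $h-z'$ is $O(z\delta/q)$. Consequently
$0\le d\le t(h-c)=O(z\delta)$. Hence $c$, $c-d$ and $w=c/j$ are positive
multiples of 4, and $w^{-1/4}=O(\delta)$. Let $\ell$ be the largest integer
with
\[ \ell\le R(w),\qquad j\ell\le R(c-d),\qquad j\ell\le R(c). \]
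By \eqref{R} we have $\ell\ge(1-O(\delta))z/j$. Since $tz=Nq/(q+1)$, this
gives
\begin{equation}\label{size}
\ell t\ge(1-O(\delta))N/j.
\end{equation}

Let $X$ be the given $E(s,r_0;j)$. Put $g=sr_0$ and
$G=4I_s\otimes J_{r_0}-J_g$, so that $XX^T=jI+G$. As $g\le R(j)\le j$, we
can choose partial Hadamard matrices $F_1,F_2,F_3,F_4$ of sizes
\[
g\times j,\qquad \ell\times w,\qquad g\ell\times(c-d),\qquad g\ell\times c.
\]
After negating rows we may assume that $F_2=[\,\one_\ell\mid F\,]$, where
$FF^T=wI-J$. The matrix
\[ Y=[\,F_1\otimes F\mid X\otimes\one_\ell\,] \]
has size $g\ell\times(c+3)$ and satisfies
\[
YY^T=jI_g\otimes(wI_\ell-J_\ell)+(jI_g+G)\otimes J_\ell=cI+G\otimes J_\ell.
\]
Let $M'$ consist of the first $g\ell t$ rows of $M$; these exist because
$g\ell\le c\le h$. Form the $\{\pm1\}$-matrix
\[
Z=[\,M'\mid F_3\otimes x_0\mid Y\otimes x_1\mid F_4\otimes x_2\mid
F_4\otimes x_3\,].
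\]
It has $ht+4c-d+3=N+3$ columns. By \eqref{sds} and \eqref{M},
\[ ZZ^T=NI+G\otimes J_\ell\otimes x_1x_1^T. \]
Multiplying the rows of $Z$ by the entries of $\one_{g\ell}\otimes x_1$
replaces $x_1x_1^T$ by $J_t$. The result is an $E(s,r_0\ell t;N)$, and
\eqref{size} completes the proof.
\end{proof}

We shall apply the lemma to three examples, for which we claim no novelty.

For the first, suppose that Hadamard matrices of orders $j$ and $j+4$
exist. Normalize the first column of the larger one to be $\one$, delete
this column, and keep $s\le j$ rows. This gives an $E(s,1;j)$, and
$s\le R(j)$. We may take for $j$ any multiple of 4 up to 32. We may also
take $j=32\cdot2^e$ or $j=40\cdot2^e$ with $e\ge0$. Indeed, there is then a
Golay pair $(u,v)$ of length $j/4$ \cite{Go}, and the circulants with first
rows
\[ u,\ u,\ v,\ v\qquad\text{and}\qquad(1,u),\ (-1,u),\ (1,v),\ (-1,v) \]
give the two orders when plugged into the Goethals--Seidel array \cite{GS}.

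The second example is the $28\times31$ matrix
\[
[\,Q_7\otimes(J_4-2I_4)+I_7\otimes J_4\mid\one_7\otimes\chi_1\mid
\one_7\otimes\chi_2\mid\one_7\otimes\chi_3\,].
\]
Since $Q_7$ is skew, its Gram matrix is
\[
(7I_7-J_7)\otimes4I_4+4I_7\otimes J_4+J_7\otimes(4I_4-J_4)
=28I+4I_7\otimes J_4-J.
\]
So it is an $E(7,4;28)$, and we have $R(28)=28$.

For the third example, let $\Lambda$ be the $10\times6$ matrix whose rows
are the $\{\pm1\}$-vectors with sum 0 and first entry 1. Distinct rows have
inner product $\pm2$. Also $\Lambda^T\Lambda=12I-2J$ and $\Lambda J=0$, so
that $(\Lambda\Lambda^T)^2=12\Lambda\Lambda^T$. Hence
$L=(6I-\Lambda\Lambda^T)/2$ is symmetric, has zeros on the diagonal and
$\pm1$ elsewhere, and satisfies $L^2=9I$. The $70\times76$ matrix
\[ [\,L\otimes K_7+I_{10}\otimes J_7\mid\Lambda\otimes\one_7\,] \]
has Gram matrix
\[
9I_{10}\otimes(8I_7-J_7)+(2L+7I_{10})\otimes J_7+(6I_{10}-2L)\otimes J_7,
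\]
which equals $72I+4I_{10}\otimes J_7$. Deleting the first column of
$\Lambda\otimes\one_7$, which is $\one_{70}$, leaves an $E(10,7;72)$. Here
$70\le R(72)=72$.

\medskip
We can now prove the theorem. Let $k$ and $n=N+3$ satisfy its hypothesis,
with $C$ large; then $N$ is large as well. Among the partitions of $k$ that
maximize $\Delta$, choose one with the fewest parts. Let $s$ be the number
of parts and $r$ the largest part. It is enough to find an $E(s',r';N)$
with $s'\ge s$ and $r'\ge r$. Keeping $r_i$ rows from its $i$th block then
gives a design with Gram determinant $\Delta(r_1,\ldots,r_s)$.

We first locate $r$ and $s$. Parts equal to zero do not affect
\eqref{Delta}. If two parts $u,v\ge0$ vary while $u+v$ and the other parts
stay fixed, expanding \eqref{Delta} gives
\begin{equation}\label{two}
\Delta=\beta+\gamma\,uv(1-2\sigma),\qquad
\sigma=\sum_{\text{other parts}}\frac{r_i}{N+4r_i},
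\end{equation}
where $\beta$ and $\gamma>0$ are constant. In particular $s\ge2$, since
splitting a single part increases $\Delta$. For any two parts of our
partition we have $\sigma<1/2$, as otherwise merging them would not
decrease $\Delta$. So, by \eqref{two}, the parts differ by at most 1, and
$r=\lceil k/s\rceil$. Moreover $(k-2r)/(N+4r)\le\sigma<1/2$, which gives
$8r>2k-N>2C$. Together with $k>s(r-1)$ this yields
\begin{equation}\label{rs}
(2s-8)r<N+2s,\qquad s=O(N/C).
\end{equation}
Next apply \eqref{two} to the pair $(r,0)$. As $r\ge2$, the largest part
can be split, and this cannot increase $\Delta$. Therefore
$1/2\le\sigma\le(k-r)/(N+4r-4)$. It follows that $6r\le2k-N+4<k$, and so
$s\ge7$.

Suppose that $s\le10$. We use the lemma with $j\le72$, a prime
$q\equiv3\pmod4$ between $N^{1/14}$ and $2N^{1/14}$, and $y=q^5$. Then
$\delta=O(N^{-1/14})$. If $s=7$ or $s=8$, we start from $E(7,4;28)$ or
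$E(8,1;8)$ and obtain
\[ r'\ge N/s-O(N^{13/14})\ge\lceil k/s\rceil=r, \]
provided $C$ is large enough. If $s=9$ or $s=10$, we start from
$E(10,7;72)$ and obtain $r'\ge(7/72-o(1))N$. This suffices for $s=10$,
since \eqref{rs} gives $r<(N+20)/12$ and $1/12<7/72$.

For $s=9$ we claim that $\rho=k/N$ is less than $6/7$. The partitions of
$k$ into 8 and into 9 nearly equal parts have
$\Delta/N^k=\varphi_8(\rho)+O(1/N)$ and
$\Delta/N^k=\varphi_9(\rho)+O(1/N)$, where
\[
\varphi_8(\rho)=\Bigl(1+\frac\rho2\Bigr)^7\Bigl(1-\frac\rho2\Bigr),\qquad
\varphi_9(\rho)=\Bigl(1+\frac{4\rho}9\Bigr)^8\Bigl(1-\frac{5\rho}9\Bigr).
\]
We have $\varphi_8(6/7)>6.938$ and $\varphi_9(6/7)<6.928$, while
\[
\frac{d}{d\rho}\log\frac{\varphi_8}{\varphi_9}
=\frac{\rho\,(75\rho-20\rho^2-36)}{(4-\rho^2)(9+4\rho)(9-5\rho)}>0
\qquad(6/7\le\rho\le1).
\]
Hence, for large $N$, eight parts are better than nine throughout this
interval, which proves the claim. Thus $r<2N/21+1$, and $r'\ge r$ because
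$2/21<7/72$.

Finally, suppose that $s\ge11$. If $s\le32$, put $j=4\lceil s/4\rceil$. If
$s>32$, let $j$ be the least number of the form $32\cdot2^e$ or
$40\cdot2^e$ that is at least $s$, so that $j<8s/5$. In both cases
\[ s\le j\le0.92\,(2s-8), \]
and the first example provides an $E(s,1;j)$. This time we fix $q$, and
then $y$, as absolute constants with $C_1(1/q+qy^{-2/5})<0.02$. By
\eqref{rs} we have $j/N=O(1/C)$. So, if $C$ is large enough, then
$C_1\delta<0.04$ and $2s<0.04N$. The lemma and \eqref{rs} now give
\[ r<\frac{0.92\,(N+2s)}j<\frac{0.96\,N}j\le r'. \]
This completes the proof of the theorem.

For $n\equiv3\pmod4$, two ranges of $k$ are not covered by the theorem or
by \cite{GK1}. One consists of a bounded number of values just above
$(n+5)/2$. The other is $k>n-Cn^{13/14}$, which contains the square case.

\begin{thebibliography}{99}

\bibitem{AF}
\emph{An asymptotic form of the Hadamard conjecture}, preprint (2026),
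arXiv:2612.12372.

\bibitem{BHP}
R.~C. Baker, G. Harman and J. Pintz, \emph{The exceptional set for
Goldbach's problem in short intervals}, in: Sieve Methods, Exponential
Sums, and their Applications in Number Theory, London Math. Soc. Lecture
Note Ser. 237, Cambridge Univ. Press, 1997, 1--54.

\bibitem{BE}
P. Browne, R. Egan, F. Hegarty and P. \'O Cath\'ain, \emph{A survey of the
Hadamard maximal determinant problem}, Electron. J. Combin. \textbf{28}
(2021), arXiv:2104.06756.

\bibitem{DZ}
D.~\v{Z}. \DJ okovi\'c, \emph{Hadamard matrices of order $764$ exist},
Combinatorica \textbf{28} (2008), 487--489.

\bibitem{EK}
R. Egan, I.~S. Kotsireas, S. London and P. \'O Cath\'ain, \emph{Recent
progress in the construction of Hadamard matrices}, preprint (2026),
arXiv:2610.27175.

\bibitem{Eh}
H. Ehlich, \emph{Determinantenabsch\"atzung f\"ur bin\"are Matrizen mit
$n\equiv3\bmod4$}, Math. Z. \textbf{84} (1964), 438--447.

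\bibitem{GK1}
Z. Galil and J. Kiefer, \emph{$D$-optimum weighing designs}, Ann. Statist.
\textbf{8} (1980), 1293--1306.

\bibitem{GK2}
Z. Galil and J. Kiefer, \emph{Construction methods for $D$-optimum weighing
designs when $n\equiv3\pmod4$}, Ann. Statist. \textbf{10} (1982), 502--510.

\bibitem{GS}
J.~M. Goethals and J.~J. Seidel, \emph{A skew Hadamard matrix of order
$36$}, J. Austral. Math. Soc. \textbf{11} (1970), 343--344.

\bibitem{Go}
M.~J.~E. Golay, \emph{Complementary series}, IRE Trans. Inform. Theory
\textbf{7} (1961), 82--87.

\bibitem{Pa}
S.~E. Payne, \emph{On maximizing $\det(A^TA)$}, Discrete Math. \textbf{10}
(1974), 145--158.

\bibitem{Se}
J. Seberry Wallis, \emph{On the existence of Hadamard matrices}, J. Combin.
Theory Ser. A \textbf{21} (1976), 188--195.

\end{thebibliography}

\end{document}
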